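# Determinising Alternating Good-for-Games Automata with Arbitrary Muller Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alternating automaton is good-for-games (GFG) if each of its two players can make their choices while the input is being read. We determine how succinct such automata can be under the Rabin, Streett, Muller and Emerson–Lei conditions.

For all of these conditions, determinisation costs a single exponential. A GFG automaton with $n$ states, whose acceptance condition is recognised by a deterministic parity automaton with $\ell$ states, is equivalent to a deterministic parity automaton with at most $n2^{n-1}\ell$ states. For $k$ Rabin or Streett pairs this gives $n2^{n-1}k!$ states, which we prove optimal up to a polynomial factor. The previous upper bound was doubly exponential.

Both halves of the GFG property are needed: if only the disjunctions can be resolved online, the blow-up is doubly exponential, already for coBüchi automata. These results answer two questions of Boker, Kuperberg, Lehtinen and Skrzypczak. We also show that recognising such "half-GFG" parity automata is EXPTIME-complete.

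## 1 Introduction

Henzinger and Piterman [HP06] proposed *good-for-games* (GFG) automata as a replacement for deterministic automata in reactive synthesis. Colcombet [Col09] arrived at the same notion under the name *history-determinism*. A GFG automaton may have choices to make, but it can make them correctly from the prefix read so far. It can therefore be composed with a game without changing the winner. The main reason to prefer it to a deterministic automaton is size, so a basic task is to find out how much smaller it can be.

A good deal is now known for parity conditions. GFG coBüchi automata can be exponentially smaller than deterministic ones [KS15], and they can be minimised in polynomial time [AK22]. GFG Büchi automata can be strictly smaller than deterministic ones [CPT26], though at most quadratically [KS15]. GFGness is decidable in polynomial time for each fixed number of priorities [BK18, LP25].

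The notion extends to alternating automata [Col13, BL19], where it underlies a recent canonical representation of $\omega$-regular languages [CLW26]. Boker, Kuperberg, Lehtinen and Skrzypczak [BKLS20] proved that alternating GFG parity automata

- can be exponentially smaller than both nondeterministic and universal GFG automata,
- can nevertheless be determinised with one exponential, where general alternating automata need two.

They left open whether a doubly exponential gap appears under stronger acceptance conditions, and whether it appears when only one player is required to choose online. The answers turn out to be no and yes, respectively.

**Succinctness of alternating GFG automata.** Our main result (Theorem 9) turns an $n$-state alternating GFG automaton with any Muller condition into a deterministic parity automaton with at most
$$n\,2^{n-1}\,\ell$$
states, in single-exponential time. Here $\ell$ is the number of states needed to express the acceptance condition alone as a deterministic parity automaton. It is at most $k!$ for $k$ Rabin pairs, $k$ Streett pairs or $k$ Emerson–Lei marks. For Rabin and Streett automata the bound is optimal up to a factor $O(kn^{3/2})$ (Theorem 18). Both players also have GFG strategies with single-exponential memory, and one can determinise without changing the acceptance condition (Corollary 17).

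The previously available route converts the condition to parity and then applies [BKLS20]. Its cost is exponential in $n\ell$, hence doubly exponential in $k$. The proof in [BKLS20] does not extend directly, since it needs positional strategies for both players. To our knowledge, a single-exponential bound is new even for nondeterministic GFG Emerson–Lei automata. Without GFGness, these require two exponentials [SV89].

**Half-GFG automata.** We give alternating coBüchi automata of size $O(n)$ over four letters whose disjunctions can be resolved online, but for which every equivalent deterministic Muller automaton has at least $2^{2^{n-1}}$ states (Theorem 3). Deciding this one-sided property was shown in [BKLS20] to be PSPACE-hard, and to be in EXPTIME for Büchi automata. We prove that it is EXPTIME-complete for parity automata, and EXPTIME-hard already on finite words (Theorem 8).

**Techniques and related work.** Our determinisation finds small deterministic graphs inside the given automaton, by a recursion modelled on Zielonka's analysis of Muller games [Zie98]. These graphs are nested like the layers of the layered automata of Casares, Löding and Walukiewicz [CLW26], which are related to the chains of coBüchi automata of Ehlers and Schewe [ES22]. Their vertices are safe languages, a tool from the study of nondeterministic GFG coBüchi and generalised coBüchi automata [KS15, AK22, CIKMP25]. We also use synchronising words from symbolic dynamics [LM95] and breakpoints [MH84]. The new step is Proposition 13. It extracts such graphs from an arbitrary alternating GFG Muller automaton, each with at most $n$ vertices, however much memory the players' strategies use.

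**Roadmap.** Section 2 fixes notation. Section 3 defines GFG automata and treats the half-GFG ones. Section 4 contains the determinisation, and Section 5 the matching lower bound. The appendix proves one standard lemma and analyses the running time.

## 2 Preliminaries

**Graphs.** Graphs are finite and directed, and may have parallel edges. A *loop* is a strongly connected subgraph with at least one edge. A *tour* of a loop is a closed walk in it that uses all its edges. A *component* is a maximal strongly connected subgraph, and it is *bottom* if no edge leaves it. In a graph without dead ends, bottom components are loops.

**Words and automata.** An *alternating automaton* $\mathcal A=(\Sigma,Q,\iota,\delta,\alpha,\mathcal F)$ has an alphabet $\Sigma$, states $Q$, an initial state $\iota$, and a positive Boolean formula $\delta(q,a)$ over $Q$, without constants, for each state $q$ and letter $a$. Each transition $(q,a,q')$ carries a subset $\alpha(q,a,q')$ of a finite set $\Gamma$ of *marks*. The sets in $\mathcal F\subseteq 2^\Gamma$ are *accepting*, and the other subsets of $\Gamma$ are *rejecting*. An infinite path is accepting if the marks it sees infinitely often form an accepting set.

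On a word $w$, two players build a path from $\iota$. In each formula Eve resolves the disjunctions and Adam the conjunctions. The language $L(\mathcal A)$ consists of the words on which Eve can force an accepting path. The automaton is *nondeterministic* if it has no conjunctions, *universal* if it has no disjunctions, and *deterministic* if it has neither. In a deterministic automaton, $d\cdot u$ is the state reached from $d$ on $u$.

**Acceptance conditions.** An arbitrary $\mathcal F$ is a *Muller* condition. In the size $|\mathcal A|$ of an automaton we count $\mathcal F$ as a Boolean formula over $\Gamma$, which is the *Emerson–Lei* representation. The *Rabin* condition with $k$ pairs has marks $b_1,g_1,\dots,b_k,g_k$, and accepts $S$ if $g_i\in S$ and $b_i\notin S$ for some $i$. The *Streett* condition is its complement. A *parity* condition gives each transition a priority and requires the largest recurring priority to be even. A *coBüchi* condition requires that designated rejecting transitions occur finitely often. DPA stands for deterministic parity automaton.

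**The cost of a condition.** For $S\subseteq\Gamma$, let $\ell(S)$ be the least number of states of a DPA over the alphabet $2^S$ that accepts exactly the sequences whose recurring marks form a set in $\mathcal F$. This number is monotone in $S$ and does not change when $\mathcal F$ is complemented. Put $\ell=\ell(\Gamma)$. Appearance records give $\ell\le k!$ for $k$ marks [RDP20] and for $k$ Rabin or Streett pairs [KMWW17].

The number $\ell$ counts the leaves of the Zielonka tree of the condition [CCFL24]. We need only the following ingredient of that result, proved in Appendix A.

**Lemma 1.** *If $S_1,\dots,S_t$ are the maximal rejecting subsets of $S$, then $\sum_j\ell(S_j)\le\ell(S)$.*

**Games and strategies.** We use three facts about two-player games on finite graphs.

- **(G1)** If the winning condition is $\omega$-regular, then from each position one player has a finite-memory winning strategy [BüL69].
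- **(G2)** A player who wins with a Rabin objective, such as a disjunction of two parity conditions, wins with a positional strategy [Kla94].
- **(G3)** A Muller game with $N$ edges and $k$ marks can be solved in time $N^{O(1)}2^{O(k\log k)}$ [CJKLS17].

The *graph of a finite-memory strategy* consists of the pairs (position, memory state) reachable when the strategy is followed, with all the moves that it permits.

## 3 Good-For-Games Alternating Automata

**Definition 2** ([BL19])**.** In *Eve's letter game*, Adam supplies a word one letter at a time, and after each letter the players resolve the current transition formula. Eve wins if the word is outside $L(\mathcal A)$ or the path is accepting. In *Adam's letter game*, Eve supplies the letters, and Adam wins if the word is in $L(\mathcal A)$ or the path is rejecting. The automaton is *$\exists$-GFG* if Eve wins her game, *$\forall$-GFG* if Adam wins his, and *GFG* if both do.

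### 3.1 Half-GFG Automata vs. Deterministic Ones

**Theorem 3.** *For every $n\ge1$ there is an $\exists$-GFG alternating coBüchi automaton of size $O(n)$ over four letters such that every equivalent deterministic Muller automaton has at least $2^{2^{n-1}}$ states.*

The alphabet is $\{0,1,\#,\diamond\}$. Let $X=\{0,1\}^n$. A *block* is a word
$$\#\,x\ \diamond u_1v_1\ \cdots\ \diamond u_rv_r\qquad(r\ge0,\ \ x,u_i,v_i\in X).$$
Its *header* is $x$, and $\diamond u_iv_i$ is an *entry* with *key* $u_i$ and *value* $v_i$. Its *table* is the partial function that maps $u$ to the value of the first entry with key $u$.

A word is *well formed* if it is an infinite sequence of blocks. Write $x_t$ and $f_t$ for the header and table of block $t$. This block is *correct* if $f_t(x_{t+1})=x_{t+2}$. Let $L_n$ consist of the well-formed words in which all but finitely many blocks are correct.

**Lemma 4.** *$L_n$ is recognised by an $\exists$-GFG alternating coBüchi automaton of size $O(n)$.*

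*Proof.* A universal coBüchi automaton of size $O(n)$ checks well-formedness: it verifies the format with a counter, and verifies universally that each position is followed by a $\#$. We take its conjunction with the following automaton, whose behaviour matters only on well-formed words.

The automaton has an idle state. The *check* $(j,i,b)$, for $j\in\{1,2\}$, $1\le i\le n$ and $b\in\{0,1\}$, waits for the $j$-th next header and compares its $i$-th bit with $b$. It then returns to the idle state, by a rejecting transition if the bits differ.

On reading $\#$ in the idle state, Adam may *challenge* the new block. The automaton then scans its entries.

- At the $i$-th bit of a key, Eve announces a bit $b$. Adam either starts the check $(1,i,b)$ or lets the announcement stand. If it stands and differs from the bit of the key, the scan skips to the next entry.
- If all $n$ announcements stand and agree with the key, Adam must select a bit $b$ of the value, say the $i$-th, and start the check $(2,i,b)$.
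- If the scan reaches the next $\#$, it returns to the idle state by a rejecting transition.

This automaton has size $O(n)$, and every challenge ends after finitely many steps.

If block $t$ is correct and Eve announces the bits of $x_{t+1}$, a challenge of block $t$ uses no rejecting transition. If block $t$ is incorrect, then Adam, knowing the word, can force one. He checks the first announcement that disagrees with $x_{t+1}$. If there is none, the scan either leaves the block or stops at a value different from $x_{t+2}$, where he selects a wrong bit. Hence the language is $L_n$.

In her letter game, Eve answers a challenge of block $t$ with the bits of $f_{t-1}(x_t)$, or arbitrarily if this is undefined. She has already read both $f_{t-1}$ and $x_t$. On a word of $L_n$, her prediction equals $x_{t+1}$ for almost all $t$, so she wins. ∎

The next lemma serves in both lower bounds of this paper.

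**Lemma 5.** *Consider a graph on a nonempty vertex set $D\times X$, and let $1\le h\le|X|$. There are a set $\mathcal U$ of vertices closed under successors and a component $K\subseteq\mathcal U$ such that, writing $U(d)=\{x:(d,x)\in\mathcal U\}$:*

1. *$|U(d)|\ge h$ for some $d$;*
2. *for every $d$, fewer than $h$ elements $x\in U(d)$ have $(d,x)\notin K$;*
3. *every edge from $\mathcal U$ into $K$ starts in $K$.*

*Proof.* Take a minimal successor-closed set $\mathcal U$ satisfying 1, and a component $K\subseteq\mathcal U$ with no incoming edge from $\mathcal U\setminus K$. Then $\mathcal U\setminus K$ is successor-closed, so it violates 1. ∎

**Lemma 6.** *Every deterministic Muller automaton for $L_n$ has at least $2^{2^{n-1}}$ states.*

*Proof.* For $f\colon X\to X$, let $\langle f\rangle$ be the list of its entries in lexicographic order. Let $D$ be the set of states reached by a finite sequence of blocks followed by some $\#x$. On $D\times X$, draw for every $f$ an edge
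$$(d,x)\longrightarrow\big(d\cdot\langle f\rangle\#x,\ f(x)\big),$$
which spells the word $\langle f\rangle\#x$. The second coordinate is thus the next header, and infinite walks spell only correct blocks.

We claim that no component contains both $(d,y)$ and $(d,y')$ with $y\ne y'$. Otherwise, let $v$ be spelled by a tour of the component from $(d,y)$, and $u$ by a walk in it from $(d,y)$ to $(d,y')$. From $d$, the words $v^\omega$ and $(uv)^\omega$ use the same transitions infinitely often. The first has only correct blocks. In the second, the last table of each copy of $u$ prescribes the header $y'$, whereas the header that appears is $y$. This contradiction proves the claim.

Apply Lemma 5 with $N=2^n$ and $h=N/2$. By the claim, every $U(d)$ has at most $h$ elements. Fix $d$ with exactly $h$. If $d\cdot\langle f\rangle=d'$, then $f(x)\in U(d'\cdot\#x)$ for all $x\in U(d)$. So at most $h^hN^{N-h}=2^{-h}N^N$ of the $N^N$ functions lead to any given $d'$, and there are at least $2^h$ states. ∎

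Lemmas 4 and 6 prove Theorem 3.

**Remark 7.** The coBüchi condition cannot be replaced by the Büchi condition. The breakpoint construction turns an $\exists$-GFG Büchi automaton into a nondeterministic GFG Büchi automaton of exponential size [BL19], which has a quadratic determinisation [KS15].

### 3.2 Deciding Half-GFGness

On finite words, Eve's letter game requires the current state to be final whenever the word read so far is in the language.

**Theorem 8.** *Deciding whether an alternating parity automaton is $\exists$-GFG is EXPTIME-complete. Hardness holds already for weak automata and for automata on finite words.*

*Proof.* The upper bound combines two known results. From $\mathcal A$ one can build, in exponential time, a nondeterministic parity automaton with polynomially many priorities that is GFG exactly when $\mathcal A$ is $\exists$-GFG [BKLS20, Sections 4.1 and 5]. A nondeterministic parity automaton with $d$ priorities is GFG exactly when Eve wins its 2-token game [LP25]. This is a Muller game with $3d$ marks, of size polynomial in that automaton, so (G3) applies.

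For hardness, take an alternating polynomial-space machine and an input; acceptance is EXPTIME-hard [CKS81]. Assume that all branches halt, that each non-halting configuration has a left and a right successor, and that the initial configuration is existential. Encode a branch as $c_0t_0b_0c_1t_1b_1\cdots c_r$, where $t_i\in\{\exists,\forall\}$ is the type of configuration $c_i$ and $b_i$ is the direction taken. By the usual local checks, a universal automaton $\mathcal B$ of polynomial size recognises the encodings of rejecting branches.

Let $\mathcal N$ be the nondeterministic automaton that waits for a letter $\exists$ and then chooses a direction. If the next letter is that direction, it resumes waiting. Otherwise it enters a sink, its only final state. Every encoding contains $\exists b_0$, so $L(\mathcal B)\subseteq L(\mathcal N)$. The conjunction $\mathcal A$ of $\mathcal B$ and $\mathcal N$ therefore recognises $L(\mathcal B)$.

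If the machine accepts, Eve chooses directions according to a winning strategy of its existential player. Every rejecting branch departs from this strategy and takes $\mathcal N$ to its sink. Hence $\mathcal A$ is $\exists$-GFG.

If the machine rejects, Adam moves to $\mathcal N$ and spells a branch that copies Eve's directions and follows a winning strategy of the universal player. The word is in $L(\mathcal A)$, but $\mathcal N$ is still waiting. Hence $\mathcal A$ is not $\exists$-GFG.

To obtain a weak automaton, add an end marker leading from final states to an accepting sink and from other states to a rejecting sink. Only paths that reach the accepting sink are accepting. ∎

## 4 Determinisation of Alternating GFG Muller Automata

**Theorem 9.** *Let $\mathcal A$ be an alternating GFG automaton with $n$ states and a Muller condition on $k$ marks that is recognised by a DPA with $\ell$ states. Then $L(\mathcal A)$ is recognised by a DPA with at most $n2^{n-1}\ell$ states and priorities at most $2k+1$. It can be computed in time $|\mathcal A|^{O(1)}2^{O(n+k\log k)}$.*

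The proof is by induction on the marks that occur. Suppose they form an accepting set. We find deterministic graphs such that every rejected word eventually runs in one of them. Along each graph, membership is decided by a part of $\mathcal A$ that is again GFG and has fewer marks. The DPA searches for such a run and accepts if the search fails infinitely often.

The induction requires automata that read paths of a graph, so we introduce these first.

### 4.1 Frames and Arenas

A *frame* is a graph $G$ with an $\omega$-regular set $L$ of infinite paths, viewed as words over the edges, such that deleting the first edge of a path does not affect membership in $L$.

A graph $H$ is *over* $G$ if each of its vertices lies over a vertex of $G$, and each edge $h\to h'$ is labelled by an edge of $G$ from the vertex below $h$ to the vertex below $h'$. It is *deterministic* if edges with the same source have different labels. A path of $H$ is a *lift* of its label. We regard $H$ as a frame whose distinguished paths are those with label in $L$, and we call this set $L$ too.

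A *parity cover* of $G$ is a deterministic graph $D$ over $G$, with priorities on its edges, such that:

- some vertex lies over each vertex $g$ of $G$, and every edge leaving $g$ has a lift from every vertex over $g$;
- an infinite path of $D$ satisfies the parity condition exactly when its label is in $L$.

Every frame has a parity cover: take a DPA for $L$, and keep the pairs $(g,d)$ such that $d$ is reached on a possibly empty path ending in $g$.

**Definition 10.** A *pre-arena* over $G$ is a graph $P$ whose vertices, called *positions*, are divided into *states*, Eve's positions and Adam's positions. Each position lies over a vertex of $G$. Edges leaving states are labelled as in a deterministic graph over $G$. The other edges are unlabelled and join positions over the same vertex. Every edge carries a set of marks, and every cycle contains a state.

An *arena* is a pre-arena without dead ends. A pre-arena is *complete* if every state over $g$ has an outgoing edge for each edge leaving $g$.

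We write $\mathrm{mk}(P)$ for the set of marks occurring in $P$, and $\ell(P)$ for $\ell(\mathrm{mk}(P))$. The labels along an infinite play in $P$ form an infinite path of $G$, the *word* of the play.

In *Eve's game* on $P$, she moves at her positions and an opponent moves at all others. She wins an infinite play if its word is outside $L$ or the play is accepting. In *Adam's game*, he moves at his positions and an opponent moves at all others. He wins an infinite play if its word is in $L$ or the play is rejecting. In both games, whoever must move from a dead end loses. These conditions ignore finite prefixes, so a winning strategy visits only winning positions.

An arena is *$\exists$-good* if Eve wins her game from every position, and *$\forall$-good* if Adam wins his from every position. A *GFG arena* is a complete, $\exists$-good and $\forall$-good arena with a state over every vertex of its frame. The *core* of a pre-arena is the subgraph induced by the positions from which both players win their games.

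**Lemma 11.** *Let $P$ be a complete pre-arena over $G$ in which no state is a dead end. Its core is a GFG arena over the subgraph of $G$ induced by the vertices below the core.*

*Proof.* States belong to the opponent in both games, so all successors of a state of the core are in the core. At a position of Eve in the core, all successors are winning for Adam in his game. Any winning strategy of Eve therefore has a move there, and that move stays in the core. The same holds with the players exchanged.

Thus the core has no dead ends, is complete, and inherits both winning strategies. From any of its positions, unlabelled edges of the core lead to a state over the same vertex. ∎

The *residual frame* of $\mathcal A$ has as vertices the finitely many languages $Y=u^{-1}L(\mathcal A)$, with an edge $Y\to a^{-1}Y$ for each letter $a$. A path from $Y$ is in $L$ if its letters form a word of $Y$. A parity cover of this frame, started over the vertex $L(\mathcal A)$, is a DPA for $L(\mathcal A)$.

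**Lemma 12.** *If $\mathcal A$ is GFG and has $n$ states, there is a GFG arena with at most $n$ states over its residual frame.*

*Proof.* View $\mathcal A$ as a graph. A state $q$ has an $a$-edge to the root of the syntax tree of $\delta(q,a)$. Conjunctions belong to Adam, and disjunctions and leaves to Eve. A leaf $q'$ has one edge, to the state $q'$, with marks $\alpha(q,a,q')$. The product of this graph with the residual frame is a complete arena.

Its core contains $(\iota,L(\mathcal A))$, because $\mathcal A$ is GFG. Since all successors of its states remain in it, the core has a state over every residual. If $(v,Y)$ is in the core, the two winning strategies show that $Y$ is exactly the language accepted from $v$. So each state of $\mathcal A$ occurs in the core at most once. Lemma 11 concludes. ∎

### 4.2 Decomposing a GFG Arena

**Proposition 13.** *Let $T$ be a GFG arena over $G$. There are deterministic graphs $H_1,\dots,H_t$ over $G$ and subgraphs $T_1,\dots,T_t$ of $T$, where $T_i$ is a GFG arena over $H_i$, such that:*

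- **(a)** *every infinite path of $G$ outside $L$ has a suffix that lifts to some $H_i$;*
- **(b)** *each $\mathrm{mk}(T_i)$ is contained in a rejecting subset of $\mathrm{mk}(T)$;*
- **(c)** *every state $q$ of $T$ satisfies $\sum_{i:\,q\in T_i}\ell(T_i)\le\ell(T)$;*
- **(d)** *if a position lies over $h$ in $T_i$ and over $g$ in $T$, then $h$ lies over $g$.*

The proof has two steps. We first cut $T$ into minimal pieces with rejecting marks, giving up completeness. We then recover a complete arena inside each relevant piece.

**Rejecting loops.** Fix any parity cover $D$ of $G$. It serves only in the analysis, so its size does not matter. For a graph $C$ with labelled edges, and possibly unlabelled ones, let $\mathrm{Lab}(C)$ be the set of labels of its finite paths. A loop $C$ of $D$ is *rejecting* if its largest priority is odd. It is *maximal* if moreover no rejecting loop $C'$ has $\mathrm{Lab}(C)\subsetneq\mathrm{Lab}(C')$. For $w\notin L$, the recurring edges of a lift of $w$ to $D$ form a rejecting loop. Hence:

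> $(*)$ Every infinite path outside $L$ has a suffix all of whose finite factors lie in $\mathrm{Lab}(C)$, for some maximal rejecting loop $C$.

Let $P$ be an arena over $G$ and $C$ a rejecting loop. The *support game* is Adam's game on $P$ with the input drawn from $C$. Its positions are the pairs $(d,v)$ with $d\in C$ and $v\in P$ over the same vertex. If $v$ is not a state, a move is made from $v$ as in Adam's game. If $v$ is a state, the opponent chooses an edge of $C$ leaving $d$, and both coordinates follow its label. Adam loses at once if $v$ has no edge with that label. Infinite plays are judged as in Adam's game.

We say that $P$ *supports* $C$ if Adam wins this game from some pair. A GFG arena supports every rejecting loop.

**Minimal pieces.** A *sub-arena* of $P$ is a subgraph without dead ends. We use two kinds.

- A *trap* is a sub-arena that keeps all edges of $P$ leaving those of Eve's positions that it contains. Unions of traps are traps. A trap in an $\exists$-good arena is $\exists$-good, since only the opponent loses moves.
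- A *pruning* is a nonempty sub-arena that keeps all edges of $P$ leaving those states and positions of Adam that it contains. A pruning of a pruning is a pruning.

A nonempty $\exists$-good arena is *minimal* if it has no proper $\exists$-good pruning. It is *terminal* if it is minimal and its set of marks is rejecting.

**Lemma 14.** *Every $\exists$-good arena $P$ has a list of terminal sub-arenas $P_1,\dots,P_t$ such that every rejecting loop supported by $P$ is supported by some $P_i$, and every state $q$ satisfies $\sum_{i:\,q\in P_i}\ell(P_i)\le\ell(P)$.*

*Proof.* We define the list recursively. For empty $P$ it is empty. Otherwise, choose a minimal $\exists$-good pruning $P'$ of $P$, and let $P''$ be the greatest trap of $P$ that has no position in $P'$.

- If $\mathrm{mk}(P')$ is rejecting, the list consists of $P'$ and the list of $P''$.
- Otherwise, let $S_1,\dots,S_r$ be the maximal rejecting subsets of $\mathrm{mk}(P')$, and let $R_j$ be the greatest trap of $P'$ with marks in $S_j$. Concatenate the lists of $R_1,\dots,R_r$ and $P''$.

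All recursive calls are on proper $\exists$-good sub-arenas. A state belongs to at most one of $P'$ and $P''$, and Lemma 1 gives $\sum_j\ell(R_j)\le\ell(P')$. The inequality follows by induction.

Now suppose $P$ supports $C$. Consider the graph of a finite-memory winning strategy of Adam in the support game. Its projection to $P$ is a trap. If this trap avoids $P'$, it lies in $P''$, so $P''$ supports $C$ and induction applies.

Otherwise Adam wins from some $(d,v)$ with $v\in P'$. From there, passing to $P'$ only removes moves of his opponent, so $P'$ supports $C$. If $\mathrm{mk}(P')$ is rejecting, we are done.

If it is accepting, take a finite-memory winning strategy in the support game on $P'$, and a bottom component $B$ of its graph. The opponent may choose any outgoing edge in $C$, and $C$ is strongly connected, so $B$ projects onto all edges of $C$. Repeating a tour of $B$ therefore produces a word outside $L$. Adam wins this play, so the marks of $B$ form a rejecting set. The projection of $B$ to $P'$ is thus a trap with marks in some $S_j$. It lies in $R_j$, so $R_j$ supports $C$, and induction applies. ∎

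**Recovering completeness.** Let $P$ be an arena over $G$. For a position $v$, define a set $\mathrm{Safe}(v)$ of finite paths of $G$ by
$$
\mathrm{Safe}(v)=
\begin{cases}
\{\varepsilon\}\cup\bigcup_{v\xrightarrow{e}v'}e\cdot\mathrm{Safe}(v')&\text{if $v$ is a state,}\\
\bigcap_{v\to v'}\mathrm{Safe}(v')&\text{if $v$ belongs to Eve,}\\
\bigcup_{v\to v'}\mathrm{Safe}(v')&\text{if $v$ belongs to Adam.}
\end{cases}
$$
Membership is well defined by induction on the length of the path and then along the unlabelled edges, which form no cycle. These are the inputs on which Adam, knowing the input, can avoid a missing label.

Call two positions equivalent if they lie over the same vertex and have the same set $\mathrm{Safe}$. Form a graph on the equivalence classes, with a single $e$-labelled edge $[q]\to[v]$ whenever $q\xrightarrow{e}v$ in $P$. In that case $\mathrm{Safe}(v)=e^{-1}\mathrm{Safe}(q)$, so this graph is deterministic over $G$.

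Let $P^=$ be $P$ without the unlabelled edges between inequivalent positions. Equivalent states have the same outgoing labels, so $P^=$ is a complete pre-arena over the graph of classes. By Lemma 11, its core $T(P)$ is a GFG arena over a deterministic graph $H(P)$ over $G$.

This core may be empty. The next lemma shows that it is large enough whenever we need it. Adam's strategy bounds $\mathrm{Safe}$ from below, Eve's strategy bounds it from above, and the maximality of $C$ forces the bounds to meet.

**Lemma 15.** *If a terminal arena $P$ supports a maximal rejecting loop $C$, then every word of $\mathrm{Lab}(C)$ lifts to $H(P)$.*

*Proof.* Let $\sigma$ be a finite-memory winning strategy in Eve's game on $P$, and let $K$ be a bottom component of its graph. The projection of $K$ is a pruning of $P$, and $\sigma$ shows that it is $\exists$-good. By minimality it is all of $P$.

For $(v,m)\in K$, let $\mathrm{Fol}(v,m)$ be the set of labels of finite paths of $K$ from $(v,m)$. Define $\mathrm{Fol}(d)$ for $d\in C$ in the same way, using paths of $C$. Call $(d,v)$ *winning* if Adam wins the support game from it. Induction along the definition of $\mathrm{Safe}$ gives
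$$
\mathrm{Fol}(d)\subseteq\mathrm{Safe}(v)\ \text{ if $(d,v)$ is winning},\qquad
\mathrm{Safe}(v)\subseteq\mathrm{Fol}(v,m)\ \text{ if }(v,m)\in K. \tag{1}
$$

*Step 1: $\mathrm{Lab}(K)=\mathrm{Lab}(C)$.* Choose a winning pair $(d_0,v_0)$. Since $K$ projects onto $P$, it contains some $(v_0,m_0)$. Every word of $\mathrm{Lab}(C)$ is a suffix of a word of $\mathrm{Fol}(d_0)$, so (1) gives $\mathrm{Lab}(C)\subseteq\mathrm{Lab}(K)$.

Take an infinite path of $K$ that contains every finite path of $K$ infinitely often. Its recurring marks are $\mathrm{mk}(P)$, a rejecting set. As $\sigma$ is winning, its word is outside $L$. By $(*)$, $\mathrm{Lab}(K)\subseteq\mathrm{Lab}(C')$ for some rejecting loop $C'$. Maximality of $C$ gives the equality.

*Step 2: the bounds in (1) meet.* For $z\in\mathrm{Lab}(C)$, let $\Phi(z)$ be the family of sets $\mathrm{Fol}(d)$, where $d$ ranges over the ends of $z$-labelled paths of $C$. If $\Phi(z)$ has two members, choose $u$ that belongs to just one of them. Since $C$ is deterministic, $\Phi(zu)$ is nonempty and smaller than $\Phi(z)$. Hence $|\Phi(z)|=1$ for some $z$. After extending $z$ to the left, we may assume $z\in\mathrm{Fol}(d_0)$.

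Starting from $(d_0,v_0,m_0)$, supply the input $z$ while Eve follows $\sigma$ and Adam follows a winning strategy of the support game. We reach $(d_1,v_1,m_1)$ with $(d_1,v_1)$ winning and $(v_1,m_1)\in K$. If $u\in\mathrm{Fol}(v_1,m_1)$, then $zu\in\mathrm{Lab}(K)=\mathrm{Lab}(C)$, so $u\in\mathrm{Fol}(d_1)$ by the choice of $z$. Together with (1), this gives
$$\mathrm{Fol}(d_1)=\mathrm{Safe}(v_1)=\mathrm{Fol}(v_1,m_1).$$

*Step 3: $v_1$ is in the core of $P^=$.* In her game on $P^=$, Eve follows $\sigma$ from $(v_1,m_1)$ and maintains $\mathrm{Safe}(v)=\mathrm{Fol}(v,m)$. An edge labelled $e$ replaces both sides by their quotients by $e$. For an unlabelled move $(v,m)\to(v',m')$ we have
$$\mathrm{Safe}(v)\subseteq\mathrm{Safe}(v')\subseteq\mathrm{Fol}(v',m')\subseteq\mathrm{Fol}(v,m)=\mathrm{Safe}(v).$$
The first inclusion holds by definition if the move is Eve's, and because the move lies in $P^=$ if it is the opponent's. So all four sets are equal. The invariant is preserved, the moves of $\sigma$ exist in $P^=$, and Eve wins.

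In his game, Adam follows a winning strategy of the support game from $(d_1,v_1)$ and maintains $\mathrm{Fol}(d)=\mathrm{Safe}(v)$. A label $e$ chosen at a state belongs to $\mathrm{Safe}(v)$, so it labels an edge of $C$ from $d$. Following it replaces both sides by their quotients by $e$. For an unlabelled move $v\to v'$ we have
$$\mathrm{Safe}(v)=\mathrm{Fol}(d)\subseteq\mathrm{Safe}(v')\subseteq\mathrm{Safe}(v).$$
The last inclusion holds by definition if the move is Adam's, and because the move lies in $P^=$ otherwise. So his moves exist in $P^=$, and he wins too.

*Step 4: lifting.* From a position $v$ of the core, unlabelled edges of the core lead to an equivalent state. If $eu\in\mathrm{Safe}(v)$, that state has an $e$-edge to a position $v'$ of the core with $u\in\mathrm{Safe}(v')$. By induction, every word of $\mathrm{Safe}(v_1)=\mathrm{Fol}(d_1)$ lifts to $H(P)$. Every word of $\mathrm{Lab}(C)$ is a suffix of such a word. ∎

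*Proof of Proposition 13.* Apply Lemma 14 to $T$. Put $T_i=T(P_i)$ and $H_i=H(P_i)$, omitting the empty ones. Properties (b) and (c) follow from $T_i\subseteq P_i$, and (d) holds by construction.

For (a), take a path outside $L$, and the suffix and maximal loop $C$ given by $(*)$. Some $P_i$ supports $C$. By Lemma 15, all finite prefixes of the suffix lift to $H_i$. By König's lemma, so does the suffix. ∎

The definition of a GFG arena is invariant under exchanging the players and complementing both $L$ and $\mathcal F$. So Proposition 13 has a *dual form*, with "in $L$" in (a) and "accepting subset" in (b).

### 4.3 Single-Exponential Determinisation

**Lemma 16.** *Let $T$ be a GFG arena over $G$ with $n_g$ states over each vertex $g$. Then $G$ has a parity cover with priorities at most $2|\mathrm{mk}(T)|+1$ and with at most $n_g2^{n_g-1}\ell(T)$ vertices over each $g$.*

*Proof.* We use induction on $|\mathrm{mk}(T)|$. If $\mathrm{mk}(T)$ is accepting, apply Proposition 13 and put $p=2|\mathrm{mk}(T)|$. Otherwise apply its dual form and put $p=2|\mathrm{mk}(T)|+1$.

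By (b), each $T_i$ has fewer marks than $T$; in particular, $t=0$ if $T$ has no marks. Induction gives parity covers $D_i$ of $H_i$, with priorities below $p$. By (a), an infinite path with no suffix lifting to any $H_i$ is in $L$ exactly when $p$ is even.

*Construction.* The vertices over $g$ are the triples $(i,U,d)$, where $U$ is a set of vertices of $H_i$ over $g$, and $d$ is a vertex of $D_i$ over some $h\in U$. If there is no such triple, we put one *idle* vertex over $g$.

For an edge $e\colon g\to g'$, let $U\cdot e$ be the set of $e$-successors of $U$ in $H_i$. The $e$-edge from $(i,U,d)$ is given by the first rule that applies.

1. If $h$ has an $e$-edge, let $d\to d'$ be its lift in $D_i$. Go to $(i,U\cdot e,d')$ with the priority of that lift.
2. If $U\cdot e\ne\emptyset$, go with priority $p$ to $(i,U\cdot e,d')$, for an arbitrary admissible $d'$.
3. Let $j$ be the first index after $i$ in cyclic order, possibly $i$ itself, such that $H_j$ has vertices over $g'$. Let $U'$ be the set of all these vertices. Go with priority $p$ to $(j,U',d')$, for an arbitrary admissible $d'$. If there is no such $j$, go with priority $p$ to the idle vertex.

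Idle vertices always use rule 3, with $i=t$.

*Correctness.* Consider an infinite run with label $w$. Suppose it sees $p$ finitely often. Then it eventually uses only rule 1, and simulates $D_i$ on a lift to $H_i$ of a suffix of $w$. Its verdict is therefore correct.

Suppose it sees $p$ infinitely often. Since $H_i$ is deterministic, rule 1 never increases $|U|$ and rule 2 decreases it. So rule 3 is used infinitely often. If a suffix of $w$ lifted to some $H_j$, then from the start of that suffix rule 3 could not skip $j$, and would eventually select it. From then on $U$ would contain the current vertex of the lift, and rule 3 would never be used again. Hence no suffix lifts, and the parity of $p$ gives the correct verdict.

*Size.* An idle vertex alone respects the bound. Otherwise, let $r_i$ be the number of vertices of $H_i$ over $g$. For such a vertex $h$, let $n_{i,h}\ge1$ be the number of states of $T_i$ over $h$. By (d), $\sum_h n_{i,h}\le n_g$, and so $r_i-1+n_{i,h}\le n_g$. The number of triples over $g$ is therefore at most
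$$
\sum_{i,h}2^{r_i-1}\,n_{i,h}2^{n_{i,h}-1}\ell(T_i)
\ \le\ 2^{n_g-1}\sum_{q\text{ over }g}\ \sum_{i:\,q\in T_i}\ell(T_i)
\ \le\ n_g2^{n_g-1}\ell(T),
$$
where $q$ ranges over states and the last step uses (c). ∎

*Proof of Theorem 9.* Apply Lemma 16 to the arena of Lemma 12. Since $\sum_g n_g\le n$, the resulting DPA has at most $n2^{n-1}\ell$ states. The running time is established in Appendix B. ∎

The standard argument of playing two strategies against each other, as in [BL19, BKLS20], now gives the following.

**Corollary 17.** *In the setting of Theorem 9, both players win their letter games with at most $n2^{n-1}\ell^2$ memory states. Moreover, $\mathcal A$ is equivalent to a deterministic automaton with the same acceptance condition and at most $n^22^{n-1}\ell^2$ states.*

*Proof.* Take the product of $\mathcal A$ with the DPA of Theorem 9, which reads the letters, and an $\ell$-state DPA for the condition, which reads the marks. On this product, each player's objective in their own letter game is a disjunction of two parity conditions. By (G2), both have positional winning strategies.

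Fixing both strategies leaves a deterministic automaton, to which we give the marks of $\mathcal A$. Eve's strategy makes its run accepting on words of $L(\mathcal A)$, and Adam's makes it rejecting on all other words. ∎

## 5 Optimality of the Determinisation

The factor $\ell$ is necessary for every condition, already with one state. We now show that the costs of the states and of the condition can be incurred together.

**Theorem 18.** *For all $n\ge2$ and $k\ge1$ there is a nondeterministic GFG Rabin automaton with $n$ states and $k$ pairs such that every equivalent DPA has at least $(k-1)!\binom{n}{\lfloor n/2\rfloor}$ states. By duality, the same holds for universal GFG Streett automata.*

The example combines a variant of the thread languages of Kuperberg and Skrzypczak [KS15] with a factorial argument in the style of Löding [Löd99].

Let $X=\{1,\dots,n\}$. An *action* is a permutation of $X$, or the partial identity $\kappa$ that is undefined only at $1$. In a sequence of actions, a *thread* starts at any time from any element, and follows the actions for as long as they are defined.

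Consider letters $(\pi,M)$, where $\pi$ is an action and $M\subseteq\{b_1,g_1,\dots,b_j,g_j\}$. Let $W_j$ be the set of words that have an infinite thread or whose sets $M$ satisfy the Rabin condition. This language is prefix-independent, so every reachable state of a DPA for it recognises it. Let $p_j$ be the least number of states of such a DPA.

The language $W_{k-1}$ is recognised with state set $X$ and $k$ pairs. On $(\pi,M)$, state $x$ moves to $\pi(x)$ with marks $M\cup\{g_k\}$. If $\pi(x)$ is undefined, it instead jumps to any state, with marks $M\cup\{b_k\}$.

This automaton is GFG: Eve always jumps to an oldest living thread. If an infinite thread starts at time $s$, every later jump lands on one of the at most $n$ threads alive at time $s$. Each further jump is caused by the death of one of them, so she jumps finitely often.

The next two lemmas complete the proof of Theorem 18.

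**Lemma 19.** *$p_0\ge\binom nh$ for $h=\lfloor n/2\rfloor$.*

*Proof.* Let $D$ be the set of reachable states of a DPA for $W_0$. On $D\times X$, draw an edge $(d,x)\to(d\cdot\pi,\pi(x))$ for each action $\pi$ defined at $x$, and apply Lemma 5. Let $E$ be the set of transitions of the DPA that underlie edges of $K$.

Call $d$ *heavy* if $|U(d)|\ge h$. Permutations never decrease $|U(d)|$. Call $d$ *stable* if no word of permutations increases it. From a heavy state, some word of permutations leads to a stable heavy state, and further permutations preserve stability.

If some stable $d$ has $|U(d)|=h$, then $U(d\cdot\pi)=\pi(U(d))$ for every permutation $\pi$. This yields $\binom nh$ different states.

Suppose instead that all stable heavy states have $|U(d)|>h$. Starting from a heavy state, repeat the following: move to a stable state, apply a permutation of our choice, and apply $\kappa$. Each transition $d\to d'$ of this run maps at least $h$ elements of $U(d)$ injectively into $U(d')$. So $d'$ is heavy, and by parts 2 and 3 of Lemma 5 the transition lies in $E$.

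We choose the permutations so that each successive group of $n$ repetitions kills all threads alive at its start. Two groups start in the same state $d$. This gives a word $u$ that kills every thread and labels a closed walk at $d$ inside $E$. Let $v$ label a tour of $K$ from a pair $(d,x)$. From $d$, both $v^\omega$ and $(uv)^\omega$ have $E$ as their set of recurring transitions. Only the first has an infinite thread, a contradiction. ∎

**Lemma 20.** *$p_j\ge j\,p_{j-1}$ for $j\ge1$.*

*Proof.* In a smallest DPA for $W_j$, let $Z_i$ be a bottom component of the restriction to letters without $b_i$. On letters with neither $b_i$ nor $g_i$, it recognises a copy of $W_{j-1}$. So $|Z_i|\ge p_{j-1}$.

A tour of $Z_i$ reads $g_i$ and not $b_i$, so the largest priority of $Z_i$ is even. The tour reads every $b_{i'}$ with $i'\ne i$, and we can choose it to kill all threads. If $Z_i$ and $Z_{i'}$ shared a state for $i\ne i'$, alternating their tours would give an accepted word with no infinite thread in which all of $b_1,\dots,b_j$ recur. Hence $Z_1,\dots,Z_j$ are disjoint. ∎

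## 6 Conclusions

In determinising an alternating GFG automaton, the cost of removing the choices and the cost of converting the acceptance condition simply multiply. No Muller condition brings back the second exponential of general alternating automata. That exponential does return as soon as one player may look ahead, even under the coBüchi condition.

Two questions remain. Our bounds for Rabin and Streett automata differ by a factor $O(kn^{3/2})$, and the lower bound uses a growing alphabet; we do not know the exact worst case. Also, Theorem 8 is stated for parity conditions, and we have not determined the complexity of deciding whether a Streett or Emerson–Lei automaton is $\exists$-GFG.

# Appendix

## A Appendix of Section 2

*Proof of Lemma 1.* Take a DPA with $\ell(S)$ states for the condition restricted to $S$. All its states are reachable, so they recognise the same language. Let $Z_j$ be a bottom component of its restriction to the letters $2^{S_j}$. Then $Z_j$ recognises the condition restricted to $S_j$, so $|Z_j|\ge\ell(S_j)$.

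A tour of $Z_j$ reads exactly the marks $S_j$, so the largest priority in $Z_j$ is odd. If $Z_i$ and $Z_j$ shared a state for $i\ne j$, alternating their tours would show that $S_i\cup S_j$ is rejecting, contrary to maximality. Hence the $Z_j$ are disjoint. ∎

## B Appendix of Section 4

We prove the time bound of Theorem 9. Call a computation *affordable* if it takes time $|\mathcal A|^{O(1)}2^{O(n+k\log k)}$. The auxiliary cover $D$ and the support games of Section 4.2 occur only in proofs, and are never built.

**Solving the players' games.** The winning conditions refer to $L$, for which we do not yet have a DPA. We use $\mathcal A$ in its place. Every frame in the construction lies over the residual frame, so each position $v$ of a pre-arena $P$ lies over a residual $Y$. Call a position $r$ of the graph of $\mathcal A$ a *reference* for $Y$ if $(r,Y)$ is in the core of Lemma 12.

Play simultaneously on $P$ from $v$ and on $\mathcal A$ from $r$. Unlabelled moves are made first in $P$, as in Eve's game, and then in $\mathcal A$, where Eve resolves the conjunctions and the opponent the disjunctions. When both positions are states, the opponent chooses an edge of $P$, and $\mathcal A$ reads the underlying letter. Eve wins an infinite play if the play in $P$ is accepting or the play in $\mathcal A$ is rejecting. Dead ends are treated as before.

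Eve wins this game exactly when she wins her game on $P$ from $v$.

- If she wins on $P$, she plays that strategy in $P$ and Adam's winning strategy from $(r,Y)$ in $\mathcal A$.
- If she wins the combined game, she wins on $P$ by simulating an opponent who follows Eve's winning strategy from $(r,Y)$ in $\mathcal A$.

The combined game has polynomial size and $2k$ marks, so solving it is affordable by (G3). Adam's game is symmetric.

**The initial arena.** Given one reference for $Y$, the games above, played on two copies of $\mathcal A$, find all references for $Y$. One of them is a state, and its $a$-successor is a reference for $a^{-1}Y$. Different residuals have disjoint sets of references, and there are at most $n$ residuals. Starting from $\iota$, we thus compute the residual frame and the arena of Lemma 12 with polynomially many games.

**Prunings and traps.** An arena has an $\exists$-good pruning that omits a given edge exactly when Eve wins from some position in the variant of her game where that edge loses for her. In that case, her winning region without the edge is such a pruning. A minimal pruning is therefore found with polynomially many games. Greatest traps are computed by iterated deletion, and maximal rejecting subsets by enumeration.

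**Equivalent positions.** For a finite path $u$ from $g$, let $V_g(u)$ be the set of positions $v$ over $g$ with $u\in\mathrm{Safe}(v)$. This set is determined by $g$ and the states that it contains, so there are at most $n2^n$ such sets. For $e\colon g'\to g$, the set $V_{g'}(eu)$ is computed from $e$ and $V_g(u)$, so we can enumerate them all. Two positions over $g$ are equivalent exactly when none of these sets separates them. Hence computing $T(P)$ and $H(P)$ is affordable.

**The number of calls.** Regard the recursions of Lemmas 14 and 16 as one tree of calls on arenas. Its depth is polynomial in $|\mathcal A|$, because recursive calls of the first kind delete an edge and those of the second kind delete a mark.

For each state $q$, the sum of $\ell(P)$ over the children $P$ of a call that contain $q$ is at most the value for the call itself. Each level therefore has at most $n\,\ell(\Gamma)\le n\cdot k!$ nonempty arenas. Each call is affordable and builds a cover with at most $n2^{n-1}k!$ vertices. The whole construction is thus affordable. ∎
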